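\documentclass[letterpaper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\expec}{\mathbb{E}}
\newcommand{\cost}{\mathrm{cost}_{p,q}}
\newcommand{\OPT}{\mathrm{OPT}}

\title{Tight Approximations for Fair Clustering with Cascaded Norms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $(p,q)$-Fair Clustering we open $k$ centers so as to minimize the $\ell_q$-norm, over groups of points, of the groups' $\ell_p$-costs. Let $\Delta=1/q-1/p$. For $p\geq q$, Chlamt\'a\v{c}, Makarychev and Vakilian (SODA 2022) gave an $O(k^{\Delta/2})$-approximation, and showed that the exponent cannot go below $\Delta/4$ under the Dense versus Random Conjecture. We close this gap with a randomized polynomial time $O(k^{(1/4+\eps)\Delta})$-approximation for every $\eps>0$. More generally, we show that a $\rho$-approximation for Min $s$-Union yields an $O((1+\Delta\log k)\rho^{\Delta})$-approximation for $(p,q)$-Fair Clustering.

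For fixed $p\leq q$, we prove that their $O((q/\ln(1+q/p))^{1/p})$-approximation is optimal up to an absolute constant, unless $\mathrm{P}=\mathrm{NP}$.
\end{abstract}

\section{Introduction}
Objectives such as $k$-Median and $k$-Means add up the costs of all points, so a cheap solution may still serve one part of the population badly. Socially Fair Clustering \citep{abbasi21,ghadiri21}, studied earlier as a robust location problem by \citet{anthony10}, instead minimizes the largest cost of a group. \citet{cmv22} placed both kinds of objective in one family with two parameters.

\begin{definition}[\bf $(p,q)$-Fair Clustering]
Let $p,q\in[1,\infty)$. The input is a metric $d$ on $[m]$, weight functions $w_1,\dots,w_n:[m]\to\reals_{\geq0}$ (the groups), and an integer $k$. We seek a set $C\subseteq[m]$ of $k$ centers that minimizes
\[
\cost(C)=\Biggl(\sum_{i=1}^n\Bigl(\sum_{j=1}^m w_i(j)\,d(j,C)^p\Bigr)^{q/p}\Biggr)^{1/q}.
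\]
\end{definition}

The case $p=q$ is ordinary $k$-Clustering with $\ell_p$-cost. The limit $q=\infty$ is Socially Fair Clustering, whose approximability is known up to a constant factor \citep{mv21,bhattacharya14}. The limit $(p,q)=(\infty,1)$ is the Stochastic $k$-Center problem of \citet{anthony10}. On a uniform metric it becomes \emph{Min $s$-Union}: among $N$ given sets, choose $s$ with the smallest union. \citet{cdm17} gave an $O(N^{1/4+\eps})$-approximation for Min $s$-Union, and showed that the exponent $1/4$ is optimal under their Dense versus Random Conjecture for hypergraphs.

Throughout, we write
\[
\Delta=\frac1q-\frac1p=\frac{p-q}{pq}.
\]
For $p\geq q$, \citet{cmv22} obtained an $O(k^{\Delta/2})$-approximation. They also showed (in their Appendix~B) that under the Dense versus Random Conjecture, no polynomial time algorithm achieves a ratio of $m^{(1/4-\eta)\Delta}$, for any fixed $p>q$ and $\eta>0$. For $p\leq q$ they obtained an $O((q/\ln(1+q/p))^{1/p})$-approximation, and observed that it is optimal at the endpoints $q=p$ and $q=\infty$. To our knowledge, these are still the best bounds. Other work on general norm objectives needs the norm to be symmetric \citep{cs19}, or restricts the metric and takes time exponential in $k$ \citep{abbasi23}.

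\subsection{Our Results and Techniques.}
Our main result halves the exponent in the regime $p\geq q$, and thus matches the lower bound. We assume $k\geq2$, as the case $k=1$ is solved by enumeration.

\begin{theorem}[$p\geq q$]\label{thm:main}
For every $\eps\in(0,1/2]$, there is a randomized algorithm that with high probability computes an
\[
O\Bigl(k^{\left(\frac14+\eps\right)\frac{p-q}{pq}}\Bigr)\text{-approximation}
\]
for $(p,q)$-Fair Clustering with $p\geq q$. The hidden constant depends only on $\eps$, and the running time is $k^{O(\log(1/\eps))}$ times a polynomial in the input size. With $k^{O(\log\log k)}$ in place of $k^{O(\log(1/\eps))}$, the ratio becomes $O\bigl((1+\Delta\log k)(k^{1/4}\log k)^{\Delta}\bigr)$.
\end{theorem}

Since the constant does not depend on $p$ and $q$, the ratio is $O(1)$ whenever $\Delta=O(1/\log k)$, and the theorem extends to $p=\infty$ (Remark~\ref{rem:infty}). In particular, Stochastic $k$-Center has an $O(k^{1/4+\eps})$-approximation. Behind Theorem~\ref{thm:main} is a black-box reduction, which would also transfer any future progress on Min $s$-Union.

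\begin{theorem}\label{thm:reduction}
Suppose that Min $s$-Union with at most $N$ sets has a polynomial time $\rho(N)$-approximation. Then $(p,q)$-Fair Clustering with $p\geq q$ has a randomized polynomial time $O\bigl((1+\Delta\log k)\,\rho(2k)^{\Delta}\bigr)$-approximation, where the hidden constant is absolute.
\end{theorem}

In the other regime, we show that the known algorithm cannot be improved.

\begin{theorem}[$p\leq q$]\label{thm:hardness}
There is an absolute constant $c>0$ such that for all fixed $1\leq p\leq q<\infty$, it is NP-hard to approximate $(p,q)$-Fair Clustering within a factor of $c\,\bigl(q/\ln(1+q/p)\bigr)^{1/p}$, provided that this factor exceeds $1$.
\end{theorem}

We therefore have matching bounds for all fixed $p$ and $q$. Two qualifications remain when $p>q$: the lower bound rests on a conjecture, and we remove the $\eps$ only in quasi-polynomial time.

\paragraph{Overview of the algorithm.}
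We first remove the metric. As in \citet{cmv22}, we start from at most $2k$ centers and must decide which of them to close. Closing a set $T$ costs about $f(T)^{1/q}$, where
\[
f(T)=\sum_i\Bigl(\sum_{u\in T}a_{iu}\Bigr)^{\alpha},\qquad \alpha=q/p .
\]
We use the round-or-cut framework to show that any algorithm for finding a large set with small $f$ suffices. When that algorithm fails, its failure gives a violated inequality.

The central step reduces this selection problem to Min $s$-Union. It is standard that $f$ is a weighted coverage function. However, running a $\rho$-approximation for Min $s$-Union on $f$ loses a factor $\rho$, whereas we can afford only $\rho^{1-\alpha}$. We instead sample the elements of the coverage function very sparsely. The sample is still dense enough that every set which is cheap in the sample has small $f$. On the other hand, a sizable part of the optimum now misses \emph{all} sampled elements that the optimum covers only a few times, and this part has a far smaller union than $f$ would predict. In this way, a gap of $\rho^{1-\alpha}$ for $f$ turns into a gap of $\rho$ for Min $s$-Union.

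The ratio in the first part of Theorem~\ref{thm:main} would now follow from the theorem of \citet{cdm17}. We give instead a short algorithm of our own for the gap problem that arises, which makes the proof self-contained. The exponent $1/4$ is due to them. So is the idea of paying for high-degree vertices in advance, and the hair and backbone steps that we use come from their work and from \citet{bccfv10}. The new feature is that we restart inside the set that these steps produce, which raises a potential to the power $3/2$ at the price of one guess. Thus we guess $O(\log(1/\eps))$ vertices rather than $O(1/\eps)$, and we handle arbitrary degrees without subsampling.

\subsection{Paper Organization.}
Section~\ref{sec:selection} reduces clustering to the selection problem, and Section~\ref{sec:sampling} reduces selection to a gap version of Min $s$-Union. Section~\ref{sec:finder} solves the gap version. We combine these steps in Section~\ref{sec:main} to prove Theorems~\ref{thm:main} and~\ref{thm:reduction}, and prove Theorem~\ref{thm:hardness} in Section~\ref{sec:hardness}. As usual, we ignore the precision of real arithmetic. In Sections~\ref{sec:selection}--\ref{sec:main} we assume $p\geq q$ and write
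\[
\alpha=q/p,\qquad \beta=1-\alpha=q\Delta,\qquad N=2k\geq4 .
\]

\section{Reduction to a Selection Problem}\label{sec:selection}
Consider a set $U$ of at most $N$ items and numbers $a_{iu}\geq0$ for $i\in[n]$ and $u\in U$. For $T\subseteq U$, let $a_i(T)=\sum_{u\in T}a_{iu}$ and $f(T)=\sum_{i}a_i(T)^\alpha$. The function $f$ is monotone and subadditive.

\begin{definition}
Let $\Phi\geq1$. A \emph{$\Phi$-selector} receives the numbers $a_{iu}$, an integer $s\geq1$, and a bound $F>0$. It either fails or returns a nonempty set $T\subseteq U$ with
\[
|T|\leq 2s\qquad\text{and}\qquad f(T)\leq \Phi F\,|T|/s .
\]
If some $S\subseteq U$ has $|S|=s$ and $f(S)\leq F$, it must fail with probability at most $1/2$.
\end{definition}

\begin{theorem}\label{thm:selection}
Using polynomial time and polynomially many calls to a $\Phi$-selector, we can compute an $O(\Phi^{1/q})$-approximation for $(p,q)$-Fair Clustering with high probability.
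\end{theorem}

The proof uses the round-or-cut framework \citep{carr00}, which \citet{cmv22} applied in the regime $p\leq q$. Step~2 below is the filtering of \citet{charikar02}. The numbers $a_{i\ell}$ and Claim~\ref{clm:closing} are taken from \citet{cmv22}.

For $v\in\reals^m$, let $\|v\|=\bigl(\sum_i(\sum_j w_i(j)|v_j|^p)^{q/p}\bigr)^{1/q}$. This is a monotone seminorm, and $\cost(C)=\|d(\cdot,C)\|$. For $y\in\reals^m$ and $J\subseteq[m]$, write $y(J)=\sum_{j\in J}y_j$. Fix an optimal solution $C^*$ with indicator vector $y^*$ and cost $\OPT$, and a bound $B\geq\OPT$ with $B>0$. Let
\[
\mathcal{Q}=y^*+\bigl[0,\tfrac1{4m}\bigr]^m .
\]
We describe a procedure that takes $y\in\reals^m$ and returns either a solution of cost $O(\Phi^{1/q})B$ or a \emph{cut}, that is, a linear inequality that holds on $\mathcal{Q}$ and is violated by $y$. Every point of $\mathcal{Q}$ is nonnegative and has total mass in $[1,k+1/4]$, so we may assume the same of $y$.

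\medskip\noindent\textbf{Step 1: radii.}
Let $R_j$ be the smallest radius for which the closed ball around $j$ has $y$-mass at least $7/8$. The open ball $O_j=\{j':d(j,j')<R_j\}$ has $y(O_j)<7/8$. For $y'\in\mathcal{Q}$ we have $R_j\max(0,1-y'(O_j))\leq d(j,C^*)$, since the left side is $0$ if $O_j$ meets $C^*$, and otherwise $R_j\leq d(j,C^*)$. Hence the convex constraint
\[
\Bigl\|\bigl(R_j\max(0,1-y'(O_j))\bigr)_{j\in[m]}\Bigr\|\leq B
\]
holds on $\mathcal{Q}$. If $\|R\|>8B$, then $y$ violates it, and a subgradient gives a cut. So assume $\|R\|\leq8B$.

\medskip\noindent\textbf{Step 2: filtering.}
Start with $K=\emptyset$ and scan the points in nondecreasing order of $R_j$. Add $j$ to $K$ if its distance to every point already in $K$ exceeds $2R_j$. At the end, $d(j,K)\leq2R_j$ for all $j$, so $\cost(K)\leq16B$. Let $(V_\ell)_{\ell\in K}$ be the Voronoi partition of $[m]$. Distinct $\ell,\ell'\in K$ satisfy $d(\ell,\ell')>2\max(R_\ell,R_{\ell'})$, so $V_\ell$ contains the closed ball of radius $R_\ell$ around $\ell$. Thus $y(V_\ell)\geq7/8$, and $|K|\leq\frac87(k+\frac14)\leq N$.

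If $|K|\leq k$, we return $K$, padded with arbitrary centers. Otherwise, let $\kappa=|K|-k\geq1$ and $x_\ell=\max(0,1-y(V_\ell))$. Then
\[
x_\ell\leq\tfrac18\qquad\text{and}\qquad \sum_{\ell\in K}x_\ell\geq\kappa-\tfrac14\geq\tfrac34\kappa .
\]
Let $\sigma(\ell)$ be the point of $K\setminus\{\ell\}$ nearest to $\ell$, with ties broken toward the smaller index. The pairs $\{\ell,\sigma(\ell)\}$ form a forest. One side $K_1$ of a bipartition of this forest satisfies $\sum_{\ell\in K_1}x_\ell\geq3\kappa/8$, and $\sigma(\ell)\notin K_1$ for all $\ell\in K_1$.

\medskip\noindent\textbf{Step 3: closing centers.}
Define $f$ on subsets of $K$ by
\[
a_{i\ell}=\sum_{j\in V_\ell}w_i(j)\,d(j,[m]\setminus V_\ell)^p .
\]

\begin{claim}\label{clm:closing}
(a) If $V_\ell\cap C^*=\emptyset$ for all $\ell\in T$, then $f(T)\leq B^q$.
(b) If $T\subseteq K_1$, then $\cost(K\setminus T)\leq48B+2f(T)^{1/q}$.
\end{claim}
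\begin{proof}
Let $v_j=d(j,[m]\setminus V_\ell)$ if $j\in V_\ell$ for some $\ell\in T$, and $v_j=0$ otherwise. Then $\|v\|^q=f(T)$. In (a) we have $v_j\leq d(j,C^*)$ for all $j$, and the bound follows.

For (b), take $\ell\in T$ and $j\in V_\ell$. Let $j'$ be the point outside $V_\ell$ nearest to $j$, and say $j'\in V_{\ell'}$. Then
\[
d(\ell,\sigma(\ell))\leq d(\ell,\ell')\leq2d(\ell,j')\leq2d(\ell,j)+2v_j .
\]
Since $\sigma(\ell)\notin T$, we get $d(j,K\setminus T)\leq3d(j,K)+2v_j$. This is also true for points in the other cells. Now apply $\|\cdot\|$ and use $\cost(K)\leq16B$.
\end{proof}

Let $s=\lceil\kappa/4\rceil$ and start with $T=\emptyset$. While $|T|<\kappa$, let $U=\{\ell\in K_1\setminus T:x_\ell>0\}$. Note that
\begin{equation}\label{eq:mass}
\sum_{\ell\in U}(1-y(V_\ell))\geq\frac{3\kappa}8-\frac{\kappa}8=\frac\kappa4>s-1 .
\end{equation}
Run the selector $\Theta(m)$ times on $U$, with parameters $s$ and $F=B^q$. If some run returns a set, add that set to $T$ and continue. If all runs fail, return the inequality
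\[
\sum_{\ell\in U}(1-y'(V_\ell))\leq s-1 .
\]
By~\eqref{eq:mass}, $y$ violates it. It holds on $\mathcal{Q}$ if at most $s-1$ of the cells $V_\ell$, $\ell\in U$, miss $C^*$. If at least $s$ of them miss $C^*$, then by Claim~\ref{clm:closing}(a) all runs fail with probability only $2^{-\Theta(m)}$.

If the loop ends without a cut, then $\kappa\leq|T|<\kappa+2s\leq6s$, and subadditivity gives $f(T)\leq6\Phi B^q$. We return $K\setminus T$, padded if necessary. It has at most $k$ centers, and costs $O(\Phi^{1/q})B$ by Claim~\ref{clm:closing}(b).

\begin{proof}[Proof of Theorem~\ref{thm:selection}]
If at most $k$ points have positive weight in some group, we open them at cost $0$. Otherwise $\OPT>0$, and we try all of the polynomially many powers of two that might be the value $B\in[\OPT,2\OPT)$. For each one, we run the Ellipsoid Method for $O(m^2\log m)$ steps with the procedure above, starting from a ball that contains $[0,2]^m$. For the correct $B$, with high probability every ellipsoid contains $\mathcal{Q}$, whose volume is $(4m)^{-m}$. So the procedure must return a solution within this number of steps. We output the best solution found.
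\end{proof}

\section{A Randomized Reduction to Min \texorpdfstring{$s$}{s}-Union}\label{sec:sampling}
We view a set system as a bipartite graph $G=(U,V,E)$, with the sets on the left and the elements on the right. We write $\Gamma(X)$ for the neighborhood of a set of vertices $X$. Let $c_0\geq20$ be a sufficiently large absolute constant (it is fixed in Section~\ref{sec:finder}).

\begin{definition}
Let $\rho\geq1$. A \emph{$\rho$-finder} receives a bipartite graph with $|U|\leq N$ and an integer $s\geq1$. If some $S\subseteq U$ has $|S|=s$ and $|\Gamma(S)|\leq s/\rho$, it must return a nonempty set $T\subseteq U$ with
\[
|T|\leq2s\qquad\text{and}\qquad|\Gamma(T)|\leq c_0|T|\ln N .
\]
\end{definition}

A $\rho$-approximation algorithm for Min $s$-Union is in particular a $\rho$-finder.

\begin{theorem}\label{thm:sampling}
A $\rho$-finder yields a $\Phi$-selector with $\Phi=O\bigl((1+\beta\ln N)\rho^\beta\bigr)$, where the hidden constant is absolute. The selector runs in polynomial time and makes $O(N)$ calls to the finder, on graphs of size $N^{O(1)}$.
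\end{theorem}

If $\alpha=1$, then $f$ is additive and we take the $s$ cheapest items. So let $0<\alpha<1$. We discard every item with $f(\{u\})>F$, and fail if fewer than $s$ items remain. Set
\[
\theta=\min\Bigl(\frac1\beta,\ \ln N\Bigr)\geq1,\qquad
\lambda=4\theta e^{\theta}\rho,\qquad
\Lambda=\frac{\theta s}{\lambda^\beta F},\qquad
s'=\Bigl\lceil\frac{s e^{-\theta}}2\Bigr\rceil .
\]
We build a random bipartite graph with left side $U$ as follows.
\begin{itemize}
\item For each $i\in[n]$ independently, take a Poisson process on $(0,\infty)$ with intensity $\Lambda\,\alpha\beta\,h^{\alpha-1}\,dh$. Each of its points $h$ gives a right vertex $(i,h)$.
\item Join $(i,h)$ to each $u\in U$ independently with probability $\min(1,a_{iu}/h)$.
\end{itemize}
The intensity is chosen so that for every $z\geq0$,
\begin{equation}\label{eq:identity}
\int_0^\infty\min(1,z/h)\,\alpha\beta\,h^{\alpha-1}\,dh=\beta z^\alpha+\alpha z^\alpha=z^\alpha .
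\end{equation}
Thus the degree of $u$ is a Poisson variable with mean $\Lambda f(\{u\})\leq\theta s\leq N^2$. We need only the right vertices that are not isolated, and these can be sampled efficiently. For each $u$ in turn, draw its neighbors from the intensity $\Lambda\min(1,a_{iu}/h)\,\alpha\beta h^{\alpha-1}dh$, draw their other edges, and drop those that are adjacent to an earlier item.

The next two lemmas show that the sample does not underestimate $f$ on any set, and that it often makes a part of the optimum unusually cheap.

\begin{lemma}\label{lem:sound}
With probability at least $1-2N^{-4}$, every nonempty $T\subseteq U$ with $|\Gamma(T)|\leq c_0|T|\ln N$ satisfies $\Lambda f(T)\leq4c_0|T|\ln N$.
\end{lemma}
\begin{proof}
Fix $T$ with $\Lambda f(T)>4c_0|T|\ln N$. A right vertex $(i,h)$ is adjacent to $T$ with probability at least
\[
1-e^{-\min(1,\,a_i(T)/h)}\geq\tfrac12\min(1,a_i(T)/h).
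\]
By~\eqref{eq:identity}, $|\Gamma(T)|$ is a Poisson variable with mean $\mu\geq\Lambda f(T)/2>2c_0|T|\ln N$. Hence
\[
\Pr\bigl[|\Gamma(T)|\leq c_0|T|\ln N\bigr]\leq\Pr\bigl[|\Gamma(T)|\leq\mu/2\bigr]\leq e^{-\mu/8}\leq N^{-5|T|}.
\]
There are at most $N^j$ sets of size $j$, and $\sum_{j\geq1}N^{-4j}\leq2N^{-4}$.
\end{proof}

\begin{lemma}\label{lem:complete}
Suppose that $|S|=s$ and $f(S)\leq F$. With probability at least $1/(4N)$, there is a set $S'\subseteq S$ with $|S'|=s'$ and $|\Gamma(S')|\leq s'/\rho$.
\end{lemma}
\begin{proof}
No item of $S$ was discarded. Call a right vertex $(i,h)$ \emph{heavy} if $h<a_i(S)/\lambda$, and \emph{light} otherwise. The expected number of heavy vertices is
\[
\Lambda\beta\sum_i\bigl(a_i(S)/\lambda\bigr)^\alpha\leq\Lambda F\lambda^{-\alpha}=\theta s/\lambda .
\]
So with probability at least $1/2$, their number is at most $2\theta s/\lambda=se^{-\theta}/(2\rho)\leq s'/\rho$.

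The number of light neighbors of an item $u\in S$ is a Poisson variable with mean
\[
\mu_u\leq\Lambda\sum_{i:\,a_{iu}>0}\int_{a_i(S)/\lambda}^\infty\frac{a_{iu}}h\,\alpha\beta\,h^{\alpha-1}\,dh
=\Lambda\alpha\lambda^\beta\sum_{i:\,a_{iu}>0}a_{iu}\,a_i(S)^{-\beta}.
\]
Summing over $u\in S$ gives $\sum_u\mu_u\leq\Lambda\lambda^\beta f(S)\leq\theta s$. Let $S_0$ be the set of items in $S$ that have no light neighbor. By convexity, $\expec|S_0|=\sum_ue^{-\mu_u}\geq se^{-\theta}$. Since $|S_0|\leq s$, it follows that $|S_0|\geq s'$ with probability at least $e^{-\theta}/2\geq1/(2N)$.

The two events are independent, as they depend on disjoint parts of the Poisson processes. When both occur, any $s'$ items of $S_0$ can serve as $S'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
In one trial, we sample the graph and give up if it has more than $N^6$ edges. Otherwise, we run the finder with size parameter $s'$, and accept its output $T$ if $0<|T|\leq2s$ and $\Lambda f(T)\leq4c_0|T|\ln N$. An accepted set satisfies
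\[
f(T)\leq4c_0\cdot\frac{\ln N}\theta\cdot\lambda^\beta\cdot\frac{F|T|}s .
\]
Here $(\ln N)/\theta\leq1+\beta\ln N$, and $\lambda^\beta\leq4e^{2\theta\beta}\rho^\beta\leq4e^2\rho^\beta$. This is the claimed bound on $\Phi$.

The expected number of edges is at most $N^3$. So if a set $S$ as in Lemma~\ref{lem:complete} exists, the two lemmas show that a trial succeeds with probability at least $\frac1{4N}-2N^{-4}-N^{-3}\geq\frac1{8N}$. We make $8N$ trials.
\end{proof}

\section{Finding Small Sets with Few Neighbors}\label{sec:finder}
\begin{theorem}\label{thm:finder}
For every $\gamma\in[2,N]$, there is a deterministic $\rho$-finder with $\rho=O(\sqrt\gamma\,N^{1/4}\log N)$ and running time $(N+|G|)^{O(1+\log\log_\gamma N)}$.
\end{theorem}

Let $r_0$ be the smallest power of two that is at least $N$, and set
\[
L=\log_2r_0+2,\qquad\rho=4L\sqrt\gamma\,N^{1/4},\qquad t=s/\rho,\qquad\tau=4Lt .
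\]
We assume that a set $S$ with $|S|=s$ and $|\Gamma(S)|\leq t$ exists. By Hall's theorem, if a set $X\subseteq U$ cannot be matched into a set $V'\subseteq V$, then we can find in polynomial time a set $T\subseteq X$ with $|\Gamma(T)\cap V'|<|T|$.

\subsection{The Algorithm.}
A \emph{state} is a tuple $(X,H,M,r)$, where $X\subseteq U$, $H\subseteq V$, $M\geq\max(|X|,s)$, and $r\in\{1,2,4,\dots,r_0\}$. We require that every vertex of $X$ have at most $r$ neighbors outside $H$. One should think of $H$ as the elements that we have already agreed to pay for. The \emph{root} state has $H=\emptyset$, $M=N$ and $r=r_0$, and its set $X$ consists of all left vertices of degree at most $r_0$. This set contains $S$, since $t\leq N$.

To \emph{test} a set $R\subseteq U$ means the following. If $|R|\geq s$, output $R$ and halt. Otherwise, if $R$ cannot be matched into $V$, output a set $T\subseteq R$ with $|\Gamma(T)|<|T|$ and halt. Note that
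\begin{equation}\label{eq:test}
\text{if the test of $R$ does not halt, then }|R\cap S|\leq|\Gamma(S)|\leq t .
\end{equation}
We process a state $(X,H,M,r)$ in three steps.

\medskip\noindent\textbf{Step 1: splitting by degree.}
For $r'=r,r/2,\dots,1$, perform the following round. Add to $H$ every right vertex that has more than $r'M/s$ neighbors in $X$, and call the resulting set $H_{r'}$. Then let $Z_{r'}$ be the set of vertices in $X$ with more than $r'/2$ neighbors outside $H_{r'}$, and remove them from $X$.

When round $r'$ begins, every vertex of $X$ has at most $r'$ neighbors outside $H$. Hence the round adds at most $s$ vertices to $H$. Moreover:
\begin{itemize}
\item every vertex of $Z_{r'}$ has more than $r'/2$ and at most $r'$ neighbors outside $H_{r'}$;
\item every right vertex outside $H_{r'}$ has at most $r'M/s$ neighbors in $Z_{r'}$.
\end{itemize}
The set $Z_0$ that remains at the end has $\Gamma(Z_0)\subseteq H_1$. We test $Z_0$, or any $s$ of its vertices if it is larger than $s$. In total, $X$ has been split into at most $L$ parts.

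\medskip\noindent\textbf{Step 2: growing chains.}
Do the following for each $r'$ with $D:=r'M/s\geq2$. Let $b$ be the smallest positive integer with $D^b>s$, and start with $Z=Z_{r'}$ and $R=\emptyset$. For each $v\in V\setminus H_{r'}$, we try to build a \emph{chain} $X_1,\dots,X_b$.
\begin{itemize}
\item (Hair step.) Let $X_1=\Gamma(v)\cap Z$.
\item (Backbone step.) For $j<b$, match $X_j$ into $V\setminus H_{r'}$. Let $Y_j$ be the set of partners of $X_j$ in this matching, and let $X_{j+1}=\Gamma(Y_j)\cap Z$.
\end{itemize}
By induction, $|X_j|\leq D^j$. If some $X_j$ with $j<b$ cannot be matched, we find $T\subseteq X_j$ with $|\Gamma(T)\setminus H_{r'}|<|T|\leq s$, move $T$ from $Z$ to $R$, and rebuild all chains from scratch. We stop once $|R|\geq s$ or all chains have been built. Then we test $R$. Note that $|R|<2s$ and $|\Gamma(R)\setminus H_{r'}|\leq|R|$.

\medskip\noindent\textbf{Step 3: recursion.}
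For each $r'$ and $v$ from Step 2, process the \emph{child} state $(X_b,H_{r'},D^b,r')$.

\medskip
The root has depth $0$, and we only process states of depth at most $d_0=\lfloor\log_{3/2}(2\log_\gamma N)\rfloor$. A state has at most $L|V|$ children, which gives the running time in Theorem~\ref{thm:finder}.

Any output is valid. Indeed, consider the rounds that built a set $H_{r'}$, along a path of the recursion. Their values of $r'$ never increase, and a value is repeated only when we pass to a child. So there are at most $L+d_0=O(\log N)$ such rounds, and $|H_{r'}|=O(s\log N)$. An output $T$ either has $|\Gamma(T)|<|T|<s$, or has $s\leq|T|<2s$ and $|\Gamma(T)|\leq|H_{r'}|+|T|$. In both cases $|\Gamma(T)|\leq c_0|T|\ln N$ for an absolute constant $c_0$.

\subsection{Analysis.}
It remains to prove that the algorithm outputs a set. Assume that it does not. We first show that some chain captures many vertices of $S$.

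\begin{lemma}\label{lem:chain}
Let $(X,H,M,r)$ be a processed state, and suppose that $|X\cap S|\geq g\tau$ for some $g\geq1$. Then for some $r'$ and $v$, Step~2 builds a chain with $|X_j\cap S|\geq r'g^j$ for all $j\in[b]$.
\end{lemma}
\begin{proof}
Some part from Step~1 contains at least $g\tau/L=4gt$ vertices of $S$. By~\eqref{eq:test}, this part is not $Z_0$. So it is $Z_{r'}$ for some $r'\geq1$. Each vertex of $Z_{r'}\cap S$ has a neighbor in $\Gamma(S)\setminus H_{r'}$, a set of size at most $t$. Hence $D\geq4g\geq2$, and Step~2 is run for $r'$. Let $Z$ be the final set in that step, and let $A=Z\cap S$. By~\eqref{eq:test}, $|A|\geq4gt-t\geq3gt$.

Choose $A^*\subseteq A$ to maximize $|A^*|-g\,|\Gamma(A^*)\setminus H_{r'}|$. Comparing with $A$ itself, we see that $|A^*|\geq2gt$. Comparing with $A^*\setminus\Gamma(Y)$, we see that
\begin{equation}\label{eq:expand}
|\Gamma(Y)\cap A^*|\geq g|Y|\qquad\text{for every }Y\subseteq\Gamma(A^*)\setminus H_{r'} .
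\end{equation}
At least $gt\,r'$ edges go from $A^*$ to $\Gamma(S)\setminus H_{r'}$, so some $v\notin H_{r'}$ has at least $gr'$ neighbors in $A^*$. The chain of $v$ thus has $|X_1\cap A^*|\geq r'g$. For $j<b$, apply~\eqref{eq:expand} to the partners of $X_j\cap A^*$. This gives $|X_{j+1}\cap A^*|\geq g\,|X_j\cap A^*|$.
\end{proof}

Given a state $(X,H,M,r)$ and a number $a\leq|X\cap S|$, define
\[
I=\frac{a\,s}{\tau^2\sqrt M}\qquad\text{and}\qquad\phi(r)=\frac{\sqrt{rs}}\tau .
\]
We call $I$ the \emph{potential}. With $g=a/\tau$, for every $r'$ we have
\begin{equation}\label{eq:ratio}
\frac I{\phi(r')}=\frac g{\sqrt{r'M/s}} .
\end{equation}
The root, with $a=s$, has $I=\gamma$, and we call it \emph{good}. Any other state, together with a number $a$, is \emph{good} if $I\geq\max(\gamma,\phi(r))$.

\begin{lemma}\label{lem:potential}
A processed good state with potential $I$ has a good child with potential $I'\geq I^{3/2}$.
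\end{lemma}
\begin{proof}
We first check that $g=a/\tau\geq1$. At the root, $g=\sqrt\gamma\,N^{1/4}$. Elsewhere, \eqref{eq:ratio} gives $g\geq\sqrt{rM/s}\geq1$. Take the chain from Lemma~\ref{lem:chain}, and consider its child state with the number $a'=r'g^b$. Write $\phi=\phi(r')$. By~\eqref{eq:ratio}, the potential of the child is
\[
I'=\frac{r'g^b\,s}{\tau^2D^{b/2}}=\phi^2\,(I/\phi)^b .
\]
We must show that $I'\geq I^{3/2}$ and $I'\geq\phi$.

\emph{Case $b=1$.} Here $D>s$, so $(r')^2\geq r'>s^2/M$. Since $a\leq s$, we get
\[
\phi^4=\frac{(r')^2s^2}{\tau^4}\geq\frac{s^4}{\tau^4M}\geq I^2 .
\]
Therefore $I'=I\phi$ is at least $I^{3/2}$ and at least $\phi$.

\emph{Case $b\geq2$.} We claim that $\phi\leq I$. If the state is not the root, then $\phi\leq\phi(r)\leq I$. At the root, Lemma~\ref{lem:chain} gives $s\geq|X_2\cap S|\geq r'g^2=s\phi^2$, so $\phi\leq1\leq I$. It follows that $I'=I^2(I/\phi)^{b-2}\geq I^2$, which is at least $I^{3/2}$ and at least $\phi$.
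\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:finder}]
By Lemma~\ref{lem:potential}, there is a good state at depth $d_0+1$ with potential at least $\gamma^{(3/2)^{d_0+1}}>N^2$. But every potential is at most $s^2/\tau^2=\gamma\sqrt N\leq N^2$. This contradiction shows that the algorithm outputs a set.
\end{proof}

\section{Approximation Algorithm for the Case \texorpdfstring{$p\geq q$}{p>=q}}\label{sec:main}
By Theorems~\ref{thm:selection} and~\ref{thm:sampling}, a $\rho$-finder gives an approximation ratio of
\begin{equation}\label{eq:final}
O\Bigl((1+q\Delta\ln N)^{1/q}\,\rho^{\beta/q}\Bigr)\leq O\Bigl((1+\Delta\ln N)\,\rho^\Delta\Bigr),
\end{equation}
where we used $1+qz\leq(1+z)^q$ for $z\geq0$. The hidden constant is absolute.

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Use the given algorithm as the finder in~\eqref{eq:final}, and recall that $N=2k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
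Apply Theorem~\ref{thm:finder} with $\gamma=\max(2,N^\eps)$. On graphs of size $N^{O(1)}$, the finder runs in time $N^{O(\log(1/\eps))}$. It has
\[
\rho=O(N^{1/4+\eps/2}\log N)=O(\eps^{-1}N^{1/4+3\eps/4}).
\]
Also, $1+\Delta\ln N\leq(4/\eps)N^{\eps\Delta/4}$. Since $\Delta\leq1$, the ratio in~\eqref{eq:final} is $O(\eps^{-2}k^{(1/4+\eps)\Delta})$. For the last statement of the theorem, take $\gamma=2$.
\end{proof}

\begin{remark}\label{rem:infty}
For $p=\infty$, the cost of group $i$ is $\max\{d(j,C):w_i(j)>0\}$. Replacing every positive weight by $1$, and $p$ by $\max(q,\log_2m)$, changes all costs by a factor of at most $2$. So Theorem~\ref{thm:main} also holds for $p=\infty$, with $\Delta=1/q$. Taking $q=1$ and a uniform metric, we get a randomized $O(N^{1/4}\log^2N)$-approximation for Min $s$-Union with $N$ sets, in time $N^{O(\log\log N)}$ times a polynomial.
\end{remark}

\section{Hardness for the Case \texorpdfstring{$p\leq q$}{p<=q}}\label{sec:hardness}
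The reduction uses the partition systems of \citet{feige98}. It is close in spirit to that of \citet{pg21} for congestion games, but here a solution is constrained only by its cardinality. We start from Label Cover.

\begin{theorem}[\citealp{almss98,raz98}; see \citealp{feige98} for regularity]\label{thm:lc}
For every $\delta>0$ there are finite alphabets $\Sigma,\Sigma'$ for which the following problem is NP-hard. We are given a biregular bipartite graph $(U,V,E)$ and maps $\pi_e:\Sigma\to\Sigma'$ for $e\in E$. A labeling of $U$ by $\Sigma$ and of $V$ by $\Sigma'$ satisfies $e=(u,v)$ if $\pi_e$ maps the label of $u$ to the label of $v$. We must distinguish the case in which some labeling satisfies all edges from the case in which every labeling satisfies at most a $\delta$ fraction of them.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:hardness}]
We take $c=e^{-13}$. Let $t=q/p$. If $t<2$, the factor in the theorem is less than $1$, so assume $t\geq2$. Let $h=\lceil t/\ln(1+t)\rceil$. Then $2\leq h\leq t+1$ and $h\leq2t/\ln(1+t)$, so $h\ln h\leq2t$. Apply Theorem~\ref{thm:lc} with $\delta=h^{-4h-2}$.

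The points of our instance are the pairs in $U\times\Sigma$. All distances are $1$, and $k=m-|U|$. There is one group for each tuple $(v,e_1,\dots,e_h,\psi)$, where $v\in V$, the $e_j=(u_j,v)$ are edges at $v$ (repetitions are allowed), and $\psi:\Sigma'\to[h]$ is any function. In this group, the point $(u,a)$ has weight
\[
\bigl|\{j\in[h]:u_j=u\text{ and }\psi(\pi_{e_j}(a))=j\}\bigr| .
\]
The number $n$ of groups is polynomial. Given a solution, let $Z$ be the set of the $|U|$ points that are not centers, and let $X$ be the total weight of $Z$ in a uniformly random group. The cost of the solution is $(n\,\expec[X^t])^{1/q}$. By regularity, $v$ is uniform in $V$, the edges $e_j$ are independent and uniform given $v$, and each $u_j$ is uniform in $U$.

Suppose that a labeling satisfies all edges, and let $Z$ consist of the vertices of $U$ paired with their labels. Then all $h$ labels project to the label of $v$, and so $X=1$ always.

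Now suppose that every labeling satisfies at most a $\delta$ fraction of the edges, and consider any $Z$. We show that $\expec[X^t]\geq(h/e^{11})^t$. Let $z_u$ be the number of points of $Z$ with first coordinate $u$. For uniform $u$, we have $\expec[z_u]=1$. Let $\mu=\Pr[z_u>0]$.

\emph{Case $\mu\leq h^{-4}$.} We have $\expec[X\mid e_1]\geq z_{u_1}/h$. By the inequalities of Jensen and H\"older,
\[
\expec[X^t]\geq h^{-t}\,\expec[z_u^t]\geq h^{-t}\mu^{1-t}\geq h^{3t-4}\geq h^t .
\]

\emph{Case $\mu>h^{-4}$.} Give each $u$ a label $a_u$, with $(u,a_u)\in Z$ whenever $z_u>0$, and let $b_j=\pi_{e_j}(a_{u_j})$. For $j\neq j'$, we have $\Pr[b_j=b_{j'}]\leq\delta$. Indeed, this is the expected fraction of satisfied edges when each $v$ takes the label projected along a random edge at $v$. By Jensen's inequality, all $z_{u_j}$ are positive with probability at least $\mu^h$. So with probability at least $h^{-4h}-\binom h2\delta\geq h^{-4h}/2$, all $z_{u_j}$ are positive and the $b_j$ are distinct. Given this event, with probability $h^{-h}$ we have $\psi(b_j)=j$ for all $j$, and then $X\geq h$. Therefore
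\[
\expec[X^t]\geq\tfrac12\,h^{t-5h}\geq\tfrac12\,h^te^{-10t}\geq(h/e^{11})^t .
\]

The optimal costs for the two kinds of Label Cover instances thus differ by a factor of at least
\[
\bigl(h/e^{11}\bigr)^{1/p}\geq e^{-11}\,p^{-1/p}\Bigl(\frac q{\ln(1+q/p)}\Bigr)^{1/p}\geq e^{-12}\Bigl(\frac q{\ln(1+q/p)}\Bigr)^{1/p}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem[Abbasi et~al.(2021)]{abbasi21}
M.~Abbasi, A.~Bhaskara, and S.~Venkatasubramanian.
Fair clustering via equitable group representations. In \emph{FAccT}, 2021.

\bibitem[Abbasi et~al.(2023)]{abbasi23}
F.~Abbasi, S.~Banerjee, J.~Byrka, P.~Chalermsook, A.~Gadekar, K.~Khodamoradi, D.~Marx, R.~Sharma, and J.~Spoerhase.
Parameterized approximation schemes for clustering with general norm objectives. In \emph{FOCS}, 2023.

\bibitem[Anthony et~al.(2010)]{anthony10}
B.~Anthony, V.~Goyal, A.~Gupta, and V.~Nagarajan.
A plant location guide for the unsure: Approximation algorithms for min-max location problems. \emph{Mathematics of Operations Research}, 35(1), 2010.

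\bibitem[Arora et~al.(1998)]{almss98}
S.~Arora, C.~Lund, R.~Motwani, M.~Sudan, and M.~Szegedy.
Proof verification and the hardness of approximation problems. \emph{Journal of the ACM}, 45(3), 1998.

\bibitem[Bhaskara et~al.(2010)]{bccfv10}
A.~Bhaskara, M.~Charikar, E.~Chlamt\'a\v{c}, U.~Feige, and A.~Vijayaraghavan.
Detecting high log-densities: An $O(n^{1/4})$ approximation for densest $k$-subgraph. In \emph{STOC}, 2010.

\bibitem[Bhattacharya et~al.(2014)]{bhattacharya14}
S.~Bhattacharya, P.~Chalermsook, K.~Mehlhorn, and A.~Neumann.
New approximability results for the robust $k$-median problem. In \emph{SWAT}, 2014.

\bibitem[Carr et~al.(2000)]{carr00}
R.~Carr, L.~Fleischer, V.~Leung, and C.~Phillips.
Strengthening integrality gaps for capacitated network design and covering problems. In \emph{SODA}, 2000.

\bibitem[Chakrabarty and Swamy(2019)]{cs19}
D.~Chakrabarty and C.~Swamy.
Approximation algorithms for minimum norm and ordered optimization problems. In \emph{STOC}, 2019.

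\bibitem[Charikar et~al.(2002)]{charikar02}
M.~Charikar, S.~Guha, \'E.~Tardos, and D.~Shmoys.
A constant-factor approximation algorithm for the $k$-median problem. \emph{Journal of Computer and System Sciences}, 65(1), 2002.

\bibitem[Chlamt\'a\v{c} et~al.(2017)]{cdm17}
E.~Chlamt\'a\v{c}, M.~Dinitz, and Y.~Makarychev.
Minimizing the union: Tight approximations for small set bipartite vertex expansion. In \emph{SODA}, 2017. arXiv:1611.07866.

\bibitem[Chlamt\'a\v{c} et~al.(2022)]{cmv22}
E.~Chlamt\'a\v{c}, Y.~Makarychev, and A.~Vakilian.
Approximating fair clustering with cascaded norm objectives. In \emph{SODA}, 2022. arXiv:2111.04804.

\bibitem[Feige(1998)]{feige98}
U.~Feige.
A threshold of $\ln n$ for approximating set cover. \emph{Journal of the ACM}, 45(4), 1998.

\bibitem[Ghadiri et~al.(2021)]{ghadiri21}
M.~Ghadiri, S.~Samadi, and S.~Vempala.
Socially fair $k$-means clustering. In \emph{FAccT}, 2021.

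\bibitem[Makarychev and Vakilian(2021)]{mv21}
Y.~Makarychev and A.~Vakilian.
Approximation algorithms for socially fair clustering. In \emph{COLT}, 2021.

\bibitem[Paccagnan and Gairing(2021)]{pg21}
D.~Paccagnan and M.~Gairing.
In congestion games, taxes achieve optimal approximation. In \emph{EC}, 2021. arXiv:2105.07480.

\bibitem[Raz(1998)]{raz98}
R.~Raz.
A parallel repetition theorem. \emph{SIAM Journal on Computing}, 27(3), 1998.

\end{thebibliography}
\end{document}
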